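\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Hyperbolic monopoles of small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no heat flow, of Norbury's theorem that
asymptotic values separate compact families of hyperbolic monopoles of
small mass.  Up to gauge equivalence the theorem needs a hypothesis
which is automatic for $SU(2)$ but not for $SU(4)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Far from its core, a non-abelian magnetic monopole loses part of its
gauge symmetry and begins to resemble the singular monopole of Dirac.
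Let $G$ be a compact connected Lie group.  A hyperbolic monopole
consists of a $G$-connection $A$ over $\H^3$ and a Higgs field $\Phi$
which satisfy the Bogomolny equation $d_A\Phi=*F_A$ and tend to a
limit $(A_\infty,\Phi_\infty)$ on the sphere at infinity.  This limit
is the asymptotic value.  The field $\Phi_\infty$ lies in the adjoint
orbit of some $\xi\in{\bf g}$, called the mass, and it reduces
$A_\infty$ to the centraliser $K$ of $\xi$.

In Euclidean space the connection at infinity remembers only the
charge.  Braam and Austin \cite{BA} discovered that in hyperbolic
space it determines an $SU(2)$ monopole of integral mass.  Norbury
\cite{NorBou} and Murray, Norbury and Singer \cite{MNS} extended this
to all masses by means of the spectral curve, and Chan \cite{Chan}
studied $SU(N)$ monopoles of integral mass by means of discrete Nahm
equations.  For a general group there is the theorem of Norbury
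\cite{NorAsy} that two disjoint compact sets of monopoles have
different asymptotic values once the mass is small.  His proof builds
an approximate monopole and deforms it to an exact one.  It depends on
the long-time existence and convergence of a non-linear heat flow
\cite{Jar,JNDeg} and on a Green's function estimate along the flow.

We work with the exact monopole throughout.  The maximum principle and
the Chern--Weil formula show that its Higgs field is controlled, on
average over each sphere, by the potential of a Dirac monopole.  One
integration and Montel's theorem then finish the proof.

To compare different masses one needs a common parameter space.  The
mass defines a parabolic subgroup $P\subset G^c$, and we let $\xi$
range over all the masses that define the same $P$.  For each of them,
the monopoles framed at $0\in\H^3$ are parametrised by the space
$\Hol(S^2,X)$ of holomorphic maps into $X=G/K=G^c/P$ \cite{JNDeg}, which
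carries the topology of uniform convergence.  A change of framing acts
by $G$.  Parallel transport along rays extends the framing to a
trivialisation, the radial gauge, and we read the asymptotic value of
a framed monopole in this gauge.  Let $\theta$ be the canonical
invariant connection on the principal $K$-bundle $G\to X$.

\begin{Theorem}  \label{th:main}
Let ${\mathcal C}\subset\Hol(S^2,X)$ be compact and let
${\mathcal D}\subset\Hol(S^2,X)$ be closed.
\begin{itemize}
\item[(a)] If ${\mathcal C}$ and ${\mathcal D}$ are disjoint, then for
all sufficiently small masses no monopole in ${\mathcal C}$ has the
same asymptotic value as a monopole in ${\mathcal D}$.
\item[(b)] If $f^*\theta$ and $g^*\theta$ are not gauge equivalent for
any $f\in{\mathcal C}$ and $g\in{\mathcal D}$, then for all
sufficiently small masses no two such asymptotic values are gauge
equivalent.
\item[(c)] For $G=SU(n+1)$ and $X=\C\P^n$, and in particular for
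$SU(2)$, the hypothesis of {\rm (b)} says exactly that ${\mathcal C}$
and ${\mathcal D}$ have no unframed monopole in common.
\end{itemize}
\end{Theorem}

\noindent Remarks: (i) Part (a) is Theorem~1 of \cite{NorAsy}, for
every group and every type of mass, with the framing kept at infinity
as it is in the parameter space.  If asymptotic values are instead
taken up to gauge, then that theorem is false as stated.  It fails
trivially because of changes of framing, and it still fails for
unframed $SU(4)$ monopoles, by Proposition~\ref{th:example}.  The
approximate monopoles of \cite{NorAsy} have asymptotic values
$f^*\theta$ and $g^*\theta$, and the proof there takes for granted that
these differ.  Part (b) is the theorem with this assumption made
explicit.

(ii) Only one of the two sets has to be compact.  In the forms (a) and
(b), this gives Conjecture~2 of \cite{NorAsy} when the other set is
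closed.

(iii) The idea that $f^*\theta$ is the asymptotic value at mass zero
comes from \cite{NorAsy,JNZer}.  What differs here is the way the limit
is controlled.  We use only the passage from a monopole to its
holomorphic map, and we prove what we need about it.

In Section~\ref{sec:sym} we fix conventions and give the $SU(4)$
example, which plays no part in the proof.  Section~\ref{sec:hol}
constructs the holomorphic map and Section~\ref{sec:small} proves
Theorem~\ref{th:main}.  In Section~\ref{sec:com} we locate the step
that fails in Euclidean space.

\section{Spherically symmetric monopoles.}  \label{sec:sym}

In this section we write the equations in polar coordinates and look at
their simplest solutions.  The metric is
$dr^2+4\sinh^2(r)|dw|^2/(1+|w|^2)^2$.  In the radial gauge $A$ is a path
$A(r)$ of connections over $S^2$, with $A(0)$ trivial, and the Bogomolny
equation reads
\begin{gather}
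[\partial_r-i\Phi,\nabla_{\bar w}]=0,  \label{eq:bog1}\\
2i\sinh^2(r)\,\partial_r\Phi+(1+|w|^2)^2F_{\bar ww}=0,
\qquad F_{\bar ww}=[\nabla_{\bar w},\nabla_w].  \label{eq:bog2}
\end{gather}

Our boundary conditions are those of \cite{NorAsy}.  In some gauge near
infinity, $\Phi-\xi$, $A_r$, and the difference between the tangential
part of $A$ and a $K$-connection over $S^2$, all decay exponentially
together with their derivatives.  The transformation to the radial
gauge therefore converges with its derivatives.  So in the radial gauge
we have, uniformly over $S^2$ and for some $c>0$ depending on the
monopole,
\begin{equation}  \label{eq:bc}
\Phi=\Phi_\infty+O(e^{-cr}),\qquad A(r)\to A_\infty,\qquad
d_{A_\infty}\Phi_\infty=0.
\end{equation}

We recall the charge one monopole centred at the origin \cite{Cha}, in
the projector notation of \cite{IS}.  Let $p$ be the orthogonal
projection of $\C^2$ onto the line $L_w$ through $(1,w)$.  For real
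numbers $a<b$ put $\nu=b-a+1$ and
\begin{gather*}
A=(1-\kappa)[p,dp],\qquad i\Phi=\tfrac12(a+b)+h(1-2p),\\
\kappa=\frac{\nu\sinh r}{\sinh\nu r},\qquad
h=\tfrac12(\nu\coth\nu r-\coth r).
\end{gather*}
Equations (\ref{eq:bog1}) and (\ref{eq:bog2}) reduce to
$\kappa'=-2h\kappa$ and $2h'\sinh^2r=1-\kappa^2$, which hold.  Call this
$U(2)$ monopole $B(a,b)$.  At infinity $i\Phi$ acts by $a$ on $L_w$ and
by $b$ on $L_w^\perp$.  The connection there is $d+[p,dp]$, which
preserves both lines and does not depend on $a$ or $b$.

\begin{proposition}  \label{th:example}
For every $SU(4)$ mass with distinct eigenvalues there are two gauge
inequivalent monopoles whose asymptotic values are gauge equivalent.
Their holomorphic maps do not depend on the mass.
\end{proposition}

\begin{proof}
Let $a_1<a_2<a_3<a_4$ be the eigenvalues of $i\xi$, and let $v_1,v_2$ be
the standard basis of $\C^2$.  On
$\C^4=(\C^2\otimes v_1)\oplus(\C^2\otimes v_2)$ consider
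\[ B(a_1,a_3)\oplus B(a_2,a_4)\quad\mbox{and}\quad
B(a_1,a_4)\oplus B(a_2,a_3).\]
At the origin, $(a_1+a_3)/2$ is an eigenvalue of $i\Phi$ for the first
and not for the second, so they are inequivalent.  If $J$ exchanges
$v_1$ and $v_2$, then
\[ e^{i\pi/4}\big(p\otimes 1+(1-p)\otimes J\big):S^2\to SU(4)\]
carries one asymptotic value to the other.  The holomorphic map filters
the solutions of $\partial_rs=i\Phi s$ by their rate of growth (see
Section~\ref{sec:hol}).  For our two monopoles it is the flag
\begin{equation}  \label{eq:flag}
L_w\otimes v_1\ \subset\ L_w\otimes\C^2\ \subset\
L_w\otimes\C^2+\C^2\otimes v
\end{equation}
with $v=v_1$ and $v=v_2$ respectively.
\end{proof}

The $SU(4)$ orbits of these two maps are disjoint compact sets which no
choice of mass separates up to gauge.  So the hypothesis of
Theorem~\ref{th:main}(b) cannot be weakened in general to that of (c).
Integral masses are included, so the statement in \cite{Chan} that the
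fields at infinity determine an $SU(N)$ monopole also needs some
restriction.

\section{Holomorphic maps.}  \label{sec:hol}

In this section we obtain the holomorphic map by scattering along rays,
following Hitchin \cite{Hit} and Jarvis \cite{Jar}.  We do so in a
representation of $G$, where the scattering equation becomes monotone.
For $SU(2)$ the reader may take $V=\C^2$ below, with $W$ a line, and
ignore the word ``adapted''.

The group $P$ consists of the $a\in G^c$ for which
$\exp(ir\xi)a\exp(-ir\xi)$ is bounded as $r\to+\infty$.  Choose a
maximal torus of $K$, and a Weyl chamber whose closure contains $-i\xi$
for all our masses.  Let $V=\bigoplus V_j$ be a finite sum of
irreducible unitary representations of $G$ whose highest weights
generate the character lattice.  Let $M$ act on each $V_j$ by the real
scalar that makes the least eigenvalue of $i\xi+M$ on $V_j$ zero.  Put
\[ W=\ker(i\xi+M),\qquad \mu=\|i\xi+M\|.\]
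Then $\mu\to0$ as $\xi\to0$.  The space $W$ is the $K$-module generated
by the highest weight vectors, so it does not depend on the mass.  Its
stabiliser in $G^c$ is $P$, which acts on it through $K^c$.  The action
of $K$ on $W$ is faithful, because that of the maximal torus is.

Thus $aP\mapsto aW$ embeds $X$ in a Grassmannian of $V$, and
$f\in\Hol(S^2,X)$ defines a holomorphic subbundle
$S_f\subset S^2\times V$.  Call the maps $a|_W:W\to V$, for $a\in G^c$,
{\em adapted frames}.  They form a holomorphic principal $K^c$-bundle
over $X$.  They are closed among injective maps $W\to V$, since
$G^c=GP$, $G$ is compact and $K^c$ is closed in $GL(W)$.  The isometric
adapted frames form the bundle $G\to X$, and $\theta$ induces the Chern
connection on the tautological subbundle.  By uniqueness of the Chern
connection,
\begin{equation}  \label{eq:chern}
\parbox{0.8\textwidth}{a holomorphic isometry $S_f\to S_g$ preserving
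adapted frames gives a gauge equivalence between $f^*\theta$ and
$g^*\theta$.}
\end{equation}

Given a monopole of mass $\xi$, define Hermitian endomorphisms of $V$ by
\[ \phi=i\Phi+M,\qquad\phi_\infty=i\Phi_\infty+M.\]
The following is a form of the usual maximum principle for the Higgs
field.

\begin{lemma}  \label{th:max}
$0\leq\phi\leq\mu$ everywhere on $\H^3$.
\end{lemma}

\begin{proof}
The Bianchi identity gives $d_A^*d_A\phi=0$.  Hence, for real $t$ and in
an orthonormal frame of $\H^3$,
\[ \Delta\tr e^{t\phi}=t^2\sum_j\int_0^1
\tr\big(e^{xt\phi}(\nabla_j\phi)e^{(1-x)t\phi}(\nabla_j\phi)\big)dx
\geq0.\]
So $\tr e^{t\phi}$ is at most its limit at infinity, which is
$\tr e^{t(i\xi+M)}$.  Let $t\to\pm\infty$.
\end{proof}

Along each ray consider the scattering equation
\begin{equation}  \label{eq:scat}
\partial_rs=\phi s.
\end{equation}
By Lemma~\ref{th:max}, $|s|$ is non-decreasing.  In other words, the map
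$T(r,R):s(R)\mapsto s(r)$ has norm at most one for $r\leq R$.  Let
$E=\ker\phi_\infty\subset S^2\times V$.  This bundle is preserved by
$A_\infty$, which makes it holomorphic, and its fibres have the form
$aW$ with $a\in G$.

\begin{lemma}  \label{th:scat}
Each $\eta\in E_w$ is the limit of a unique solution $s$ of
(\ref{eq:scat}), with $|s(r)-\eta|=O(e^{-cr})|\eta|$, and these are all
the bounded solutions.  For some $f\in\Hol(S^2,X)$, the map
$\beta:\eta\mapsto s(0)$ is a holomorphic isomorphism $E\to S_f$
preserving adapted frames.
\end{lemma}

\begin{proof}
Put $s_R(r)=T(r,R)\eta$ for $r\leq R$.  By (\ref{eq:bc}),
\[ |\partial_Rs_R(r)|=|T(r,R)\phi(R)\eta|=O(e^{-cR})|\eta|.\]
So $s_R$ converges, uniformly in $w$, to a solution $s$ with the stated
limit.  It is unique because $|s|$ is monotone for every solution.
Conversely, if $s$ is a bounded solution then $\langle\phi s,s\rangle$
is integrable.  Hence $s(R_j)\to\eta\in E_w$ along some sequence
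$R_j\to\infty$, and $s(r)=T(r,R_j)s(R_j)=\lim_jT(r,R_j)\eta$.

The map $\beta$ is injective, since $s(0)=0$ forces $s=0$.  The operator
$T(0,R)$ is an element of $G^c$ multiplied by $e^{-RM}$, and
$e^{-RM}=\exp(iR\xi)$ on $W$.  So $T(0,R)$ preserves adapted frames, and
hence so does its injective limit $\beta$.  In particular
$\beta(E_w)$ is a point $f(w)$ of $X$.

Finally, let $\eta(w)$ be a local holomorphic section of $E$.  By
(\ref{eq:bog1}), $\nabla_{\bar w}s_R$ solves (\ref{eq:scat}).  Its value
at $r=R$ is $(A(R)-A_\infty)_{\bar w}\eta$, which tends to zero, so its
value $\partial_{\bar w}s_R(0)$ at $r=0$ also tends to zero, locally
uniformly.  By Weyl's lemma $s(0)$ is holomorphic.  Thus $\beta$ and $f$
are holomorphic.
\end{proof}

On each $V_j$ the bounded solutions of (\ref{eq:scat}) are, up to a
scalar exponential, the solutions of $\partial_rs=i\Phi s$ of least
growth.  So $f$ is the holomorphic map attached to the monopole in
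\cite{JNDeg,NorAsy}.

\section{Monopoles of small mass.}  \label{sec:small}

In this section we prove Theorem~\ref{th:main}.  The plan is to show
that $\beta$ moves vectors very little when the mass is small.  An
equivalence between two asymptotic values then gives an approximate
isometry between the bundles $S_f$ and $S_g$, and we pass to the limit.

Give $S^2$ total area one and put $k=-\deg S_f=-\deg E$.  The values at
radius $r$ of the bounded solutions of (\ref{eq:scat}) form a subbundle
$S_r\subset S^2\times V$ of degree $-k$.  By (\ref{eq:bog1}) it is
holomorphic for $A(r)$.  Let $\Pi$ be the orthogonal projection onto
$S_r$.

\begin{proposition}  \label{th:flux}
For every $r>0$,
\[ y(r):=\int_{S^2}\tr(\Pi\phi)\leq\frac{k}{e^{2r}-1}.\]
\end{proposition}

\begin{proof}
We first recall why curvature decreases in a holomorphic subbundle
\cite{Kob}.  If $z$ is a local non-vanishing holomorphic section of
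$\det S_r$, then
\[ \partial_{\bar w}\partial_w\log|z|^2=\tr(\Pi F_{\bar ww})
+\frac{|\nabla_wz|^2|z|^2-|\langle\nabla_wz,z\rangle|^2}{|z|^4}
\geq\tr(\Pi F_{\bar ww}).\]
By the Chern--Weil formula, $(1+|w|^2)^2$ times the left hand side has
integral $k$.  So (\ref{eq:bog2}) gives
\[ 2\sinh^2(r)\int_{S^2}\tr(\Pi\,\partial_r\phi)\geq-k.\]
Next, differentiating $\Pi s=s$ along (\ref{eq:scat}) gives
$(\partial_r\Pi)\Pi=(1-\Pi)\phi\Pi$.  Adding the adjoint,
\[ \partial_r\Pi=(1-\Pi)\phi\Pi+\Pi\phi(1-\Pi),\qquad
\tr\big((\partial_r\Pi)\phi\big)
=2\tr\big(\Pi\phi(1-\Pi)\phi\Pi\big)\geq0.\]
Therefore $y'\geq-k/(2\sinh^2r)$.  Since $S_r\to E=\ker\phi_\infty$
uniformly, $y(\infty)=0$.  Integrate from $r$ to $\infty$.
\end{proof}

\begin{proposition}  \label{th:near}
There is a function $\ell\geq0$ on $S^2$ with
$\|\ell\|_{L^2}\leq\frac{\pi}{2}\sqrt{k\mu}$ such that for all
$\eta\in E$,
\[ e^{-\ell}|\eta|\leq|\beta\eta|\leq|\eta|,\qquad
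|\beta\eta-\eta|\leq\ell|\eta|.\]
\end{proposition}

\begin{proof}
Put $\ell=\int_0^\infty\|\phi\Pi\|\,dr$.  The solution $s$ that runs from
$\beta\eta$ to $\eta$ satisfies $|\partial_rs|\leq\|\phi\Pi\|\,|s|$ and
$|s|\leq|\eta|$, which gives the pointwise inequalities.  By
Lemma~\ref{th:max}, $\|\phi\Pi\|^2\leq\tr(\Pi\phi^2)\leq\mu\tr(\Pi\phi)$.
Minkowski's inequality and Proposition~\ref{th:flux} now give
\[ \|\ell\|_{L^2}\leq\int_0^\infty\sqrt{\mu\,y(r)}\,dr
\leq\sqrt{k\mu}\int_0^\infty\frac{dr}{\sqrt{e^{2r}-1}}
=\frac{\pi}{2}\sqrt{k\mu}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose the conclusion of (a) or (b) fails.  Then there are masses
$\xi_n\to0$, pairs of monopoles of mass $\xi_n$ with maps
$f_n\in{\mathcal C}$ and $g_n\in{\mathcal D}$, and gauge transformations
$\gamma_n:S^2\to G$ carrying the first asymptotic value to the second.
In case (a), $\gamma_n=1$.  We use primes for the second monopole and
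pass to subsequences freely.

We may assume that $f_n\to f\in{\mathcal C}$.  The map
$\gamma_n:E_n\to E_n'$ is a holomorphic isometry preserving adapted
frames, so for large $n$ both monopoles have $k=-\deg S_f$.  By
Proposition~\ref{th:near}, $\ell_n$ and $\ell_n'$ tend to zero in $L^2$,
and we may assume that they do so almost everywhere.  The holomorphic
isomorphisms
\[ \Gamma_n=\beta_n'\gamma_n\beta_n^{-1}:S_{f_n}\to S_{g_n}\]
preserve adapted frames and satisfy
\begin{equation}  \label{eq:quasi}
e^{-\ell_n'}|v|\leq|\Gamma_nv|\leq e^{\ell_n}|v|.
\end{equation}

Cover $S^2$ by finitely many small discs.  On each disc choose
holomorphic adapted frames $\sigma_n$ of $S_{f_n}$ converging uniformly
to a frame $\sigma$ of $S_f$, and put $\tau_n=\Gamma_n\sigma_n$.  For
$0\neq x\in W$ the function $\log|\tau_nx|$ is subharmonic and at most
$\log|\sigma_nx|+\ell_n$.  By the sub-mean value inequality the $\tau_n$
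are locally uniformly bounded.  By Montel's theorem we may assume that
they converge locally uniformly to a holomorphic map $\tau$.  By
(\ref{eq:quasi}), $|\tau x|=|\sigma x|$ almost everywhere, and hence
everywhere.  In particular $\tau$ is injective at each point, so it is
an adapted frame.

It follows that $g_n$ converges uniformly on $S^2$ to a holomorphic map
$g$, which lies in ${\mathcal D}$.  It also follows that the $\Gamma_n$
converge to a holomorphic isometry $\Gamma:S_f\to S_g$, given on each
disc by $\tau\sigma^{-1}$, which preserves adapted frames.  By
(\ref{eq:chern}) this contradicts the hypothesis of (b).  In case (a),
Proposition~\ref{th:near} also gives
$|\Gamma_nv-v|\leq(\ell_n+\ell_n')e^{\ell_n}|v|$.  So $\Gamma$ is the
identity and $f=g$, which contradicts the hypothesis of (a).

Part (c) is Calabi's rigidity theorem \cite{Cal}, which was also used in
\cite{BA}.  Here is the argument.  A gauge equivalence between
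$f^*\theta$ and $g^*\theta$ gives a holomorphic isometry between the
pull-backs of the tautological line bundle of $\C\P^n$.  So on a disc
$f$ and $g$ have holomorphic lifts $\tilde f,\tilde g$ to $\C^{n+1}$
with $|\tilde f|=|\tilde g|$.  Then
$\langle\tilde f(w),\tilde f(w')\rangle
=\langle\tilde g(w),\tilde g(w')\rangle$, because both sides are
holomorphic in $(w,\bar w')$ and they agree when $w=w'$.  Hence
$\tilde g=U\tilde f$ for a constant unitary $U$.  By analytic
continuation $g=Uf$ on $S^2$, and we may rescale $U$ to lie in
$SU(n+1)$.  The converse holds because $\theta$ is invariant.
\end{proof}

\section{Comparison with Euclidean monopoles.}  \label{sec:com}

The bound $k/(e^{2r}-1)$ in Proposition~\ref{th:flux} is the potential of
a hyperbolic Dirac monopole of charge $k$ at the origin.  It cannot be
improved independently of the mass.  For the $SU(2)$ monopole $B(-m,m)$,
with $\nu=2m+1$, we have
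\[ y(r)=m-h=\frac{1}{e^{2r}-1}-\frac{\nu}{e^{2\nu r}-1},\]
and the second term disappears as $m\to\infty$.

In Euclidean space $\sinh r$ is replaced by $r$, and the same
computation produces the Coulomb potential $k/2r$.  Its square root is
not integrable at infinity, so the proof of Proposition~\ref{th:near}
breaks down.  The estimate itself is not at fault.  The Euclidean charge
one monopole has $h=m\coth 2mr-1/2r$, so $m-h$ is asymptotic to $1/2r$
and $\ell$ is infinite however small the mass.  This agrees with the
observation in \cite{NorAsy} that the Euclidean version of the heat flow
estimate diverges logarithmically.

\end{document}
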